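\documentclass[a4paper,12pt]{amsart}
\usepackage{times,a4wide,amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\JJ}{\mathcal J}
\newcommand{\Ss}{\mathcal S}
\newcommand{\TT}{\mathcal T}
\newcommand{\ct}{c_{\rm top}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{convention}{Conventions}
\newtheorem*{nonumbering}{Theorem}

\begin{document}

\title{Decomposable zero-cycles on Calabi--Yau varieties of lines}
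\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We prove Voisin's conjecture on decomposable zero-cycles for the Calabi--Yau varieties that parametrize lines on a smooth complete intersection: all intersections of two cycles of positive, complementary codimension are proportional in the Chow group.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety of dimension $n$, and let $A^\ast(X)$ be its Chow ring with rational coefficients. A zero-cycle is called {\em decomposable\/} if it lies in
\[ \sum_{0<j<n}A^j(X)\cdot A^{n-j}(X)\ \ \subset\ A^n(X)\ .\]

Suppose that $X$ is {\em Calabi--Yau\/}, i.e. $K_X$ is trivial and $H^i(X,\OO_X)=0$ for $0<i<n$. Then $A^n(X)$ is infinite-dimensional, by the Mumford--Roitman theorem. Its decomposable part should nevertheless be as small as possible:

\begin{conjecture}[Voisin, cf. \cite{V12}, \cite{Vo}]\label{conj} On a Calabi--Yau variety of dimension at least $2$, the decomposable zero-cycles form a vector space of dimension $1$.
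\end{conjecture}

For K3 surfaces this is a theorem of Beauville and Voisin \cite{BV}. Voisin proved the conjecture for hypersurfaces in projective space \cite{V12}, and Fu for general complete intersections \cite{Fu}. There are also results for certain hypersurfaces in homogeneous varieties \cite{Baz} and for Cynk--Hulek varieties \cite{LV}.

This paper deals with varieties of lines on complete intersections. Each multidegree yields one family with trivial canonical bundle. Examples are the lines on three quadrics in $\PP^8$ (dimension $5$), on a quartic in $\PP^9$ (dimension $11$) and on a quintic in $\PP^{14}$ (dimension $20$). We settle the question for all of these families.

\begin{nonumbering}[=Theorem \ref{main}] Let $Y$ be a smooth complete intersection in projective space. Assume that its variety of lines $F$ is non-empty, smooth of the expected dimension $n$, and has trivial canonical bundle. Assume that $Y$ is neither a cubic fourfold nor an intersection of two quadrics in $\PP^5$. Then $F$ is Calabi--Yau, and
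\[ A^j(F)\cdot A^{n-j}(F)=\QQ\cdot H^n\ \ \ \hbox{for all}\ 0<j<n\ ,\]
where $H$ is the Pl\"ucker class.
\end{nonumbering}

In the two excluded cases $F$ is a hyperk\"ahler fourfold or an abelian surface, and every zero-cycle is decomposable (Proposition \ref{exc}).

The bundle defining $F$ in the Grassmannian is not ample, and the Lefschetz hyperplane theorem fails for $F$. Indeed, sending a cycle $y$ on $Y$ to the cycle $I(y)$ of lines meeting $y$ embeds the primitive cohomology of $Y$ in the cohomology of $F$, below the middle degree. The products $I(y)\cdot I(y')$ are the main difficulty.

The first half of the proof is a relative version of the method of Voisin \cite{V12} and Fu \cite{Fu}, who obtain relations from collinear points. We apply it to pencils of lines, organizing the residual intersections in the manner of Gathmann \cite{Ga}. This reduces the theorem to the products $I(y)\cdot I(y')$, but gives no information about them. The second half is a further relation, coming from quadric surfaces. It reads $\mu\, I(y)\cdot I(y')=0$, where the number $\mu$ depends only on the multidegree. We compute $\mu$ and find that it is positive, except in the two excluded cases.

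\vskip0.4cm

\begin{convention} Schemes are of finite type over $\C$, and Chow groups have rational coefficients. Projective bundles parametrize one-dimensional subspaces. A class on a smooth variety acts on the Chow groups of any scheme mapping to it \cite[Chapter 8]{F}, and pullbacks are often omitted from the notation.

For a section $s$ of a vector bundle on $W$, we write $s^!\colon A_\ast(W)\to A_\ast(Z(s))$ for the refined Gysin map to its zero scheme. These maps commute with each other, with proper pushforward and with flat pullback \cite[Chapter 6]{F}.
\end{convention}

\section{Preliminaries}

\subsection{Calabi--Yau varieties of lines}

\begin{notation}\label{not} Let $V=\C^N$, and let $Y\subset\PP(V)$ be a smooth complete intersection of multidegree $(d_1,\ldots,d_c)$, with all $d_i\ge2$. Let $U$ be the tautological subbundle on $\Gr(2,V)$. The variety of lines $F$ is the zero scheme of a section of $\bigoplus_i\Sym^{d_i}U^\vee$. We assume that $F$ is non-empty and smooth of the expected dimension $n$, and that
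\[ N=\sum_i\binom{d_i+1}{2}\ ,\]
which is the condition for $K_F$ to be trivial. Put
\[ r:=\sum_i(d_i-1)\ ,\ \ \ m:=\sum_i\binom{d_i}{2}-2\ ,\]
so that $\dim Y=m+r+1$ and $n=2m+r$. Put also
\[ \delta:=\prod_i d_i!\ ,\ \ \ \lambda:=\prod_i\prod_{j=1}^{d_i}(j-1)!\ ,\ \ \ C:=\lambda\delta=\prod_i\prod_{j=1}^{d_i}j!\ .\]

Let $P$ be the universal line, with projections $p\colon P\to F$ and $q\colon P\to Y$, and let
\[ I:=p_\ast q^\ast\colon\ \ A^{j+1}(Y)\ \to\ A^j(F)\ .\]
We write $h$ for the hyperplane class of $Y$, and $H,c_2$ for the Chern classes of $U^\vee$. On $P$ we set $\zeta:=H-h$, so that $h\zeta=c_2$.
\end{notation}

The projective bundle formula gives
\begin{equation}\label{push} p_\ast h=1\ ,\ \ p_\ast\zeta=-1\ ,\ \ p_\ast h^2=H\ ,\ \ p_\ast(h\zeta)=0\ ,\ \ p_\ast\zeta^2=-H\ ,\ \ p_\ast h^3=H^2-c_2\ .\end{equation}

One has $r\ge3$, except for the multidegrees $(3)$ and $(2,2)$, and for $(2)$, where $F$ is empty. If $r\ge3$ then $m\ge1$, with equality only for $(2,2,2)$. The assumptions on $F$ then hold for general $Y$ \cite{DM}.

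\begin{lemma}\label{cy} If $r\ge3$, then $F$ is connected and Calabi--Yau.
\end{lemma}

\begin{proof} The terms of the Koszul resolution of $\OO_F$ are sums of Schur bundles $S_{a,b}U$ with $a\ge b$. Here $(a,b)$ is the sum of a subset of the weights $(d_i-e,e)$, $0\le e\le d_i$, whose total sum is $(N,N)$. By Bott's theorem, $S_{a,b}U$ is acyclic unless $(a,b)=(0,0)$, or $b\ge N$, or $a\ge N-1$ and $b\le1$.

The first two cases are the two ends of the resolution, and contribute $H^0(\OO_F)$ and $H^n(\OO_F)$. In the third case $a\le\sum_i d_i+\max_i d_i-1$. This gives $\sum_i\binom{d_i}2\le\max_i d_i$, which forces $r\le2$.
\end{proof}

\begin{proposition}[Voisin \cite{V08}, Bloch \cite{Bl}]\label{exc} For the multidegrees $(3)$ and $(2,2)$, every zero-cycle on $F$ is decomposable.
\end{proposition}

\begin{proof} For a cubic fourfold, \cite[Proposition 3.3]{V08} expresses a non-zero multiple of the diagonal of $F$ as a polynomial in the incidence correspondence and the classes $H$, $c_2$ of the two factors. Restrict this to $\{\ell\}\times F$. For two quadrics in $\PP^5$, the variety $F$ is an abelian surface \cite{Re}. There, every point is proportional to the square of a translate of a symmetric theta divisor (cf. \cite{Bl}).
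\end{proof}

From now on we assume $r\ge3$.

\subsection{Residual sections}

For a vector bundle $E$ with Chern roots $D_\nu$, consider the polynomial
\[ \rho_E(t):=\frac{\prod_\nu(D_\nu+t)-\prod_\nu D_\nu}{t}\ .\]

\begin{lemma}[Fulton \cite{F}]\label{res} Let $s$ be a section of a vector bundle $E$ on a scheme $W$.

\noindent{\rm (i)} Let $0\to E'\to E\to E''\to0$ be exact. Let $s''$ be the image of $s$ in $E''$, and $s'$ the induced section of $E'$ on $Z(s'')$. Then $s^!=s'^!\,s''^!$.

\noindent{\rm (ii)} Suppose $s=s_D\, s'$, where $s_D$ is a section of a line bundle $\OO(D)$ and $s'$ is a section of $E(-D)$. Write $D^!:=s_D^!$. Then, as maps $A_\ast(W)\to A_\ast(Z(s))$,
\[ s'^!=s^!-\rho_E(-D)\, D^!\ .\]
\end{lemma}

\begin{proof} Part (i) is the functoriality \cite[Theorem 6.5]{F}. In (ii), it is enough to evaluate on $[W]$ for $W$ a variety. If $s_D\ne0$, the formula is \cite[Example 14.1.4]{F}. In general, apply this case to the tautological sections on the total space of $\OO(D)\oplus E(-D)$, and pull back along $(s_D,s')$.
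\end{proof}

\subsection{Lines in a projective bundle}\label{ss:lines}

The following set-up will be used twice. Let $\mathbf P$ be a projective bundle over a smooth projective variety. Let $E$ be a vector bundle on $\mathbf P$, filtered by line bundles of classes $D_\nu$ and of degrees $j_\nu\ge2$ on the fibers. Let $s$ be a section of $E$ whose zero scheme $\iota\colon Z\hookrightarrow\mathbf P$ is smooth of the expected dimension.

Let $M$ be the Grassmann bundle of lines in the fibers of $\mathbf P$. Let $\pi\colon L\to M$ be the universal line, with evaluation $e\colon L\to\mathbf P$, and put $\psi:=c_1(\omega_\pi)$. The section $s$ induces a section of $\pi_\ast e^\ast E$. Its zero scheme $M_Z$ parametrizes the lines in $Z$, and its Gysin map sends $[M]$ to a class $[M_Z]^{\rm vir}$.

For $k=2,3$, let $L_k$ be the $k$-fold fiber product of $L$ over $M$. It has marked points $x_a$, evaluations $e_a$ and diagonal divisors $\Delta_{ab}$. We have $\Delta_{ab}\vert_{\Delta_{ab}}=-\psi$, with $\psi$ taken at $x_a=x_b$. Let $\Gamma_k$ be the flat pullback of $[M_Z]^{\rm vir}$ to $L_k$, viewed as a class on the locus where all $e_a$ map to $Z$. It acts on $A^\ast(Z)$ by
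\[ (\Gamma_2)_\ast\xi:=e_{2\ast}(e_1^\ast\xi\cap\Gamma_2)\ ,\ \ \ (\Gamma_3)_\ast(\xi,\xi'):=e_{3\ast}(e_1^\ast\xi\cdot e_2^\ast\xi'\cap\Gamma_3)\ .\]

Since $j_\nu\ge2$, the sheaf $K_k:=\pi_\ast\bigl(e^\ast E(-x_1-\cdots-x_k)\bigr)$ is a vector bundle on $L_k$. On the small diagonal, its Chern roots are $D_\nu+a\psi$ for $k\le a\le j_\nu$. On $L_3$, the bundle $\pi_\ast e^\ast E$ has successive quotients
\[ e_1^\ast E\ ,\ \ \ e_2^\ast E(-\Delta_{12})\ ,\ \ \ e_3^\ast E(-\Delta_{13}-\Delta_{23})\ ,\ \ \ K_3\ ,\]
and similarly on $L_2$.

Put $s_a:=e_a^\ast s$ and $W_k:=e_1^{-1}(Z)\subset L_k$. On $W_k$, the section $s_2$ is the product of the equation of $\Delta_{12}$ and a section $s_2'$. On $Z(s_2')$, the section $s_3$ is the product of the equation of $\Delta_{13}+\Delta_{23}$ and a section $s'_3$. Lemma \ref{res}(i) gives
\begin{equation}\label{gamma} \Gamma_2=\ct(K_2)\cap s_2'^![W_2]\ ,\ \ \ \ \Gamma_3=\ct(K_3)\cap s_3'^!\,s_2'^![W_3]\ .\end{equation}

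\begin{lemma}\label{two} For $\theta\in A^\ast(M)$ and $\xi\in A^\ast(Z)$,
\[ (\theta\cap\Gamma_2)_\ast\xi=\iota^\ast e_{2\ast}\bigl(\theta\cdot\ct(K_2)\cdot e_1^\ast\iota_\ast\xi\bigr)-\xi\cdot\iota^\ast e_\ast\Bigl(\theta\cdot\rho_E(\psi)\prod_\nu\prod_{a=2}^{j_\nu}(D_\nu+a\psi)\Bigr)\ .\]
\end{lemma}

\begin{proof} By Lemma \ref{res}(ii), $s_2'^![W_2]=s_2^![W_2]-\rho_E(\psi)\cap[W_2\cap\Delta_{12}]$. Substitute this in \eqref{gamma}. Since $s$ is a regular section, $s_2^!$ is the refined pullback along $\iota$, and the projection formula gives the result.
\end{proof}

The first application is to $Y$ itself. For cubics, relations of this kind were obtained by Shen \cite{Sh}.

\begin{proposition}\label{cyl} Let $y\in A_k(Y)$ have degree $0$. Then
\[ q_\ast p^\ast\bigl(H^a\cdot I(y)\bigr)=0\ \ \hbox{for}\ a\le m\ ,\ \ \ \ q_\ast p^\ast\bigl(H^{m+1}\cdot I(y)\bigr)=-\delta\, y\ .\]
\end{proposition}

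\begin{proof} Apply Lemma \ref{two} to $Y\subset\PP(V)$, with $\theta=H^a$. Here $\Gamma_2=[P\times_FP]$, and the first term vanishes because $\iota_\ast y=0$. In the second term, we push forward a class of degree $a-1+\sum_i d_i=a+N-3-m$ along a $\PP^{N-2}$-bundle. The result is $0$ for $a\le m$. On a fiber, $D_\nu=0$ and both $H$ and $\psi$ are the hyperplane class. So the result is $\prod_i d_i!$ for $a=m+1$.
\end{proof}

\subsection{Relations from pencils of lines}

The second application is to $P$, viewed as a family over $Y$. The pairs $(v,\ell)$ with $v\in Y$ and $\ell\subset\PP(V)$ a line through $v$ form the projective bundle $\PP(V/\OO_Y(-1))$, with hyperplane class $\zeta$. Filter $\Sym^{d_i}U^\vee$ by the order of vanishing at $v$. The graded pieces are line bundles of classes
\[ D_{ij}:=j\zeta+(d_i-j)h\ ,\ \ \ 0\le j\le d_i\ .\]
As $Y$ is smooth, the equations with $j=1$ cut out the projective subbundle $\mathbf P:=\PP(T_Y(-1))$, of relative dimension $m+r$. Inside $\mathbf P$, the variety $P$ is the zero scheme of a section of a bundle $E$ of rank $r$, with graded pieces $D_{ij}$ for $j\ge2$.

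We are thus in the set-up of subsection \ref{ss:lines}, with $Z=P$. The class $[M_P]^{\rm vir}$ has dimension
\begin{equation}\label{vdim} (3m+3r-1)-(m+2r+2)=n-3\ .\end{equation}

Define forms $b_k(\zeta,h)$ of degree $k$ by
\[ B(t):=\frac{1+(\zeta-h)t}{(1+\zeta t)^N}\prod_i\prod_{1\le a\le j\le d_i}\Bigl(1+\frac{D_{ij}}{a}\,t\Bigr)=1+b_1t+b_2t^2+\cdots\ .\]

\begin{lemma}\label{kappa} In $A^\ast(\mathbf P)$ one has
\[ \begin{split} e_\ast\Bigl(\rho_E(\psi)\prod_{i,j}\prod_{a=2}^j(D_{ij}+a\psi)\Bigr)&=C\,b_2\ ,\\
e_\ast\Bigl(2\rho_E(\psi)\rho_E(2\psi)\prod_{i,j}\prod_{a=3}^j(D_{ij}+a\psi)\Bigr)&=C\,b_1\ .\end{split}\]
\end{lemma}

\begin{proof} We have $L=\PP(T_{\mathbf P/Y})$, with hyperplane class $\psi$. By the Euler and normal bundle sequences, the pushforward of a polynomial $R(\psi)$ is the coefficient of $\psi^{-1}$ in the expansion at infinity of
\[ R(\psi)\cdot\frac{\psi\,(\zeta-h+\psi)\prod_i(D_{i1}+\psi)}{(\zeta+\psi)^N}\ .\]
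The coefficients we want are forms of degree at most $2$ in $\zeta,h$, whereas $\ct(E)$ has degree $r\ge3$. We may therefore replace $\rho_E(t)$ by $t^{-1}\prod_i\prod_{j\ge2}(D_{ij}+t)$. The two series then become $C\psi B(1/\psi)$ and $C\,B(1/\psi)$.
\end{proof}

Consider the $m+2$ fractions $b/a$, indexed by the triples $(i,a,b)$ with $a,b\ge1$ and $a+b\le d_i$. Let $\sigma_1,\sigma_2$ be their first two elementary symmetric functions.

\begin{lemma}\label{num} {\rm (i)} One has $b_1=(\sigma_1+1)\zeta+(\sigma_1-1)h$.

\noindent{\rm (ii)} One has $b_2(1,0)=\sigma_2$, $b_2(0,1)=\sigma_2-\sigma_1$ and $b_2(-1,1)<0$.

\noindent{\rm (iii)} One has $\sigma_2\ge\sigma_1\ge3$, and $\sigma_2=\sigma_1$ only for the multidegree $(2,2,2)$.
\end{lemma}

\begin{proof} Let $x$ run through the fractions. At $(\zeta,h)=(1,0)$ and at $(0,1)$, the series $B(t)$ equals respectively
\[ (1+t)\prod_x\Bigl(1+\frac{xt}{1+t}\Bigr)\ \ \ \hbox{and}\ \ \ (1-t)\prod_x(1+xt)\ .\]
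This gives (i) and the two equalities in (ii). Since $b_1(-1,1)=-2$, Newton's identity gives
\[ 2\,b_2(-1,1)=N-\sum_i\sum_{1\le a\le j\le d_i}\frac{(d_i-2j)^2}{a^2}\ \le\ N-\sum_id_i^2\ <\ 0\ .\]

The family of fractions is stable under inversion, so $\sigma_1\ge m+2\ge3$. For $(2,2,2)$ we have $\sigma_1=\sigma_2=3$. Otherwise there are at least four fractions. After removing any one of them, at least three remain, and two of these have product $1$. Hence $\sigma_1-x>2$ for each $x$, and $2\sigma_2=\sum_xx(\sigma_1-x)>2\sigma_1$.
\end{proof}

Define forms $g_k(\zeta,h)$ of degree $m+2-k$ by
\[ \sum_k z^k\,g_k(\zeta,h):=\prod_i\prod_{1\le a<j\le d_i}\bigl(az+(j-a)\zeta+(d_i-j)h\bigr)\ .\]
In particular,
\begin{equation}\label{g} g_0(\zeta,0)=\lambda\,\zeta^{m+2}\ ,\ \ \ g_1(\zeta,0)=\lambda\sigma_1\,\zeta^{m+1}\ .\end{equation}

\begin{proposition}\label{rel2} For any $\xi\in A_2(P)$,
\[ C\,b_2\cdot\xi=\sum_{k=0}^2g_k(\zeta,h)\cdot q^\ast q_\ast(\zeta^k\xi)\ \ \ \hbox{in}\ A_0(P)\ .\]
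\end{proposition}

\begin{proof} Apply Lemma \ref{two} with $\theta=1$. The left-hand side is $e_\ast\pi^\ast$ of the class $\pi_\ast(e^\ast\xi\cap\pi^\ast[M_P]^{\rm vir})$. By \eqref{vdim}, this class has dimension $(n-2)-(n-1)=-1$, so it is zero. The last term of Lemma \ref{two} is $C\,b_2\cdot\xi$, by Lemma \ref{kappa}.

For the remaining term we need the pushforward of $\ct(K_2)$ along $L_2\to\mathbf P\times_Y\mathbf P$. It has codimension $m+2$, and the diagonal has codimension $m+r>m+2$. So it can be computed off the diagonal, where the map is an isomorphism. There the line is $\PP(\OO(-\zeta_1)\oplus\OO(-\zeta_2))$, and $K_2$ has Chern roots $a\zeta_1+(j-a)\zeta_2+(d_i-j)h$ for $1\le a<j$. The pushforward is thus $\sum_k\zeta_1^k\,g_k(\zeta_2,h)$.
\end{proof}

\begin{proposition}\label{rel3} There is a form $g(H,h)$ of degree $m+1$, with $g(H,0)=\lambda H^{m+1}$, such that the operator $J(\beta):=q_\ast\bigl(g(H,h)\cdot p^\ast\beta\bigr)$ satisfies
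\[ 2C\,\alpha\cdot\beta+\alpha\cdot IJ(\beta)+\beta\cdot IJ(\alpha)\ \ \in\ H\cdot A_1(F)\]
for all $\alpha\in A^j(F)$ and $\beta\in A^{n-j}(F)$.
\end{proposition}

\begin{proof} By \eqref{vdim}, the class $e_1^\ast p^\ast\alpha\cdot e_2^\ast p^\ast\beta\cap\Gamma_2$ has dimension $-1$. Since $\Gamma_3$ is the flat pullback of $\Gamma_2$, it follows that $(\Gamma_3)_\ast(p^\ast\alpha,p^\ast\beta)=0$.

On the other hand, put $\rho_3:=\rho_{e_3^\ast E}(-\Delta_{13}-\Delta_{23})$. Applying Lemma \ref{res}(ii) twice to \eqref{gamma}, we obtain
\[ \begin{split}\Gamma_3=\ct(K_3)\cap\Bigl(s_3^!\,s_2'^![W_3]&-\rho_3\cap s_2^![W_3\cap\Delta_{13}]-\rho_3\cap s_2^![W_3\cap\Delta_{23}]\\
&+2\rho_E(\psi)\rho_E(2\psi)\cap[W_3\cap\Delta_{12}\cap\Delta_{13}]\Bigr)\ .\end{split}\]
We let the four terms act on $(p^\ast\alpha,p^\ast\beta)$ and push forward to $F$.

The first term produces an element of $\iota^\ast A_r(\mathbf P)$. The group $A_r(\mathbf P)$ is spanned by the products of $H^{m+k}$ with pullbacks of classes in $A_k(Y)$. As $m\ge1$, this term contributes an element of $H\cdot A_1(F)$.

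For the second term, identify $\Delta_{13}$ with $L_2$, with $x_1$ the doubled point. The class $\rho_3\,\ct(K_3)$ has codimension $m+1$, so its pushforward to $\mathbf P\times_Y\mathbf P$ can again be computed off the diagonal. There $\psi=\zeta_2-\zeta_1$ at $x_1$, and the class is
\[ G(\zeta_1,\zeta_2,h):=\rho_E(\zeta_2-\zeta_1)\prod_{i,j}\prod_{a=2}^{j-1}\bigl(D_{ij}+a(\zeta_2-\zeta_1)\bigr)\ ,\]
with all $D_{ij}$ taken at $x_1$. Note that $G(0,\zeta_2,0)=\lambda\zeta_2^{m+1}$. A monomial $\zeta_1^a\zeta_2^bh^k$ acts by
\[ p^\ast\alpha\cdot\zeta^a\cdot q^\ast q_\ast(\zeta^bh^k\,p^\ast\beta)\ .\]
Modulo multiples of $H$, the factor $\zeta^a$ may be replaced by $(-h)^a$. So, if we set $g(H,h):=G(-h,H-h,h)$, the second term contributes $-\alpha\cdot IJ(\beta)$ modulo $H\cdot A_1(F)$. The same computation on $\Delta_{23}$ shows that the third term contributes $-\beta\cdot IJ(\alpha)$.

By Lemma \ref{kappa}, the fourth term contributes $C\,p_\ast(b_1)\,\alpha\cdot\beta$. Finally $p_\ast(b_1)=-2$, by \eqref{push} and Lemma \ref{num}(i).
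\end{proof}

\subsection{A relation from quadric surfaces}

We first define the coefficient that will appear. Fix a line $\ell=\PP(U_0)$ in $\PP(V)$. The $4$-dimensional subspaces $W\supset U_0$ form the Grassmannian $\Gr(2,N-2)$, with tautological bundle $U':=W/U_0$. Let $\mathcal Q\subset\Sym^2W^\vee$ be the rank $7$ bundle of quadratic forms vanishing on $\ell$. Consider the fiber product
\[ \Theta:=\PP(\mathcal Q)\times_{\Gr}\PP(U')\times_{\Gr}\PP(U')\ ,\]
of dimension $2N$, with hyperplane classes $\eta,\tau_1,\tau_2$.

Let $\EE'$ be the bundle of rank $2N$ whose fiber at a quadric surface $S\supset\ell$ is the kernel of $\bigoplus_iH^0(\OO_S(d_i))\to\bigoplus_iH^0(\OO_\ell(d_i))$. We set
\begin{equation}\label{mu} \mu:=\int_\Theta(\eta+\tau_1)(\eta+\tau_2)\,(\tau_1\tau_2)^{c-1}\;c_{2N-2c}\bigl(\EE'-\OO(\tau_1)^{\oplus c}-\OO(\tau_2)^{\oplus c}\bigr)\ .\end{equation}

\begin{proposition}\label{quad} Let $y\in A_k(Y)$ and $y'\in A_{r-k}(Y)$ both have degree $0$. Then
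\[ \mu\ I(y)\cdot I(y')=0\ \ \ \hbox{in}\ A_0(F)\ .\]
\end{proposition}

\begin{proof} Let $\HH=\PP(\Sym^2W^\vee)\to\Gr(4,V)$ be the space of quadric surfaces in $\PP(V)$, and let $\Ss\to\HH$ be the flat universal family. The equations of $Y$ give a section $\sigma$ of the bundle $\EE$ with fibers $\bigoplus_iH^0(\OO_S(d_i))$. Write $\HH_Y$ for its zero scheme. The class $\sigma^![\HH]$ has dimension
\[ 4N-7-\sum_i(d_i+1)^2=n-3\ .\]

Let $\JJ$ be the space of pairs $(\ell,S)$ with $\ell\subset S$. It is a smooth fiber bundle over $\Gr(2,V)$, with fiber $\PP(\mathcal Q)$. Blow up $\PP(W)$ along $\ell$, and let $D$ be the exceptional divisor. The equation of $S$ defines a divisor $\wt S$ of class $\eta+2h-D$ in the blow-up. These divisors form a flat family $\wt\Ss\to\JJ$, and $\wt S\to S$ is an isomorphism when $S$ is smooth. Put
\[ \TT:=\wt\Ss\times_\JJ\wt\Ss\ .\]
It has two evaluations $v_1,v_2\colon\TT\to\PP(V)$ and two divisors $D_1,D_2$.

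Let $\TT_F\subset\TT$ be the locus where $\ell\in F$. Let $Z\subset\TT_F$ be the locus where moreover $v_1,v_2\in Y$. A class in $A_{n+2}(Z)$ {\em acts\/} on $(y,y')$: cap it with $v_1^\ast y\cdot v_2^\ast y'$, and push forward to $F$. We compute the action of $\Gamma:=\sigma^![\TT]$ in two ways.

First, let $f\colon\JJ\to\HH$ be the projection, a morphism of smooth varieties. The map $\TT\to\JJ\times_\HH\Ss\times_\HH\Ss$ is proper and birational, so it sends $\Gamma$ to $f^!\sigma^![\Ss\times_\HH\Ss]$. The action of $\Gamma$ is therefore the image in $A_0(F)$ of $f^!(\gamma)$, where $\gamma$ is the pushforward to $\HH_Y$ of
\[ v_1^\ast y\cdot v_2^\ast y'\cap\sigma^![\Ss\times_\HH\Ss]\ .\]
This class has dimension $(n+1)-(n+2)=-1$. So $\Gamma$ acts as zero.

Second, on $\TT_F$ the equations of $Y$, evaluated at $v_a$, give a section $s_a$ of $E_a:=\bigoplus_i\OO(d_ih_a)$. Since they vanish on $\ell$, this section is the product of the equation of $D_a$ and a section $s_a'$ of $E_a(-D_a)$. The kernel of $\EE\to\bigoplus_i\Sym^{d_i}U^\vee$ is $\EE'$, and there is an evaluation map
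\begin{equation}\label{ev} \EE'\ \to\ E_1(-D_1)\oplus E_2(-D_2)\ .\end{equation}
This map is surjective wherever $v_1\ne v_2$. Indeed, $\OO(h-D)$ is globally generated on the blow-up, and $\OO((d_i-1)h)$ separates the two points. Put
\[ \kappa:=c_{2N-2c}\bigl(\EE'-E_1(-D_1)-E_2(-D_2)\bigr)\ .\]
By Lemma \ref{res}(i), the classes $\Gamma$ and $\Gamma':=\kappa\cap s_1'^!\,s_2'^![\TT_F]$ agree on the open subset $v_1\ne v_2$ of $Z$. Their difference is supported on $v_1=v_2$. It acts as zero, because $y\cdot y'=0$ in $A^\ast(Y)$ for reasons of dimension. Hence $\Gamma'$ acts as zero.

Now expand $\Gamma'$ using $s_a'^!=s_a^!-\rho_{E_a}(-D_a)\,D_a^!$. By the projection formula, a term containing $s_1^!$ acts through the pushforward of $y$ to $\PP(V)$, which is zero. The same holds for $s_2^!$ and $y'$. The only remaining term is
\[ \kappa\cdot\rho_{E_1}(-D_1)\,\rho_{E_2}(-D_2)\cap D_1^!D_2^![\TT_F]\ .\]

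This class is supported where $v_1,v_2\in\ell$. It thus pushes forward to a multiple of the irreducible variety $P\times_FP$, which has dimension $n+2$ and acts by $I(y)\cdot I(y')$. The multiple can be computed over a point $(\ell,v_1,v_2)$. The fiber of the product of the two exceptional divisors over this point is $\Theta$. On $\Theta$ we have $h_a=0$ and $-D_a=\tau_a$, so that $\rho_{E_a}(-D_a)=\tau_a^{c-1}$. The two equations defining $\TT$ have classes $\eta+\tau_a$. So the multiple is $\mu$.
\end{proof}

\section{Proof of the main result}

We now combine the three relations.

\begin{theorem}\label{main} Let $Y$ and $F$ be as in Notation \ref{not}. Assume that $Y$ is neither a cubic fourfold nor an intersection of two quadrics in $\PP^5$. Then $F$ is Calabi--Yau, and
\[ A^j(F)\cdot A^{n-j}(F)=\QQ\cdot H^n\ \ \ \hbox{for all}\ 0<j<n\ .\]
\end{theorem}

\begin{proof} The assumption means that $r\ge3$, so $F$ is Calabi--Yau by Lemma \ref{cy}. We identify $A_0(P)$ with $A_0(F)$ via $p_\ast$. For $y\in A_k(Y)$, put
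\[ T(y):=\zeta^{m+k}\cdot q^\ast y\ \ \in\ A_0(F)\ .\]
We have $q_\ast\zeta^a=0$ for $a<m$, and $q_\ast\zeta^m=\delta$. Since $Y$ is Fano, $A_0(Y)=\QQ$. So $T(A_0(Y))$ is spanned by a single class $o$ of degree $1$. We write $\equiv$ for equality modulo $\QQ\, o$.

\medskip
\noindent{\em Step 1: $T(y)\equiv0$ for $y\in A_k(Y)$ with $k\le2$.}

Let $y\in A_1(Y)$, and apply Proposition \ref{rel2} to $\xi=\zeta^{m-1}q^\ast y$. The terms divisible by $h$, and the term involving $g_2$, lie in $T(A_0(Y))$. By \eqref{g} and Lemma \ref{num}, what remains is
\[ C\sigma_2\,T(y)\equiv C\sigma_1\,T(y)\ .\]
So $T(y)\equiv0$, unless the multidegree is $(2,2,2)$.

In that case $Y$ is a smooth intersection of three quadrics in $\PP^8$, and it is known that $A_1(Y)=\QQ\, h^4$ \cite{Ot}, \cite{BT}. So we only have to treat $T(h^4)=\zeta^2h^4$. From the definitions,
\[ C\,b_2=24\zeta^2+48\zeta h\ ,\ \ \ g_k=\binom3k\zeta^{3-k}\ ,\ \ \ \sum_{k\ge0}q_\ast\zeta^{k+1}=8(1+h)^3(1-h)\ .\]
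Proposition \ref{rel2} for $\xi=\zeta^2h^2$ therefore reads
\[ 24\,\zeta^4h^2+48\,\zeta^3h^3=16\,\zeta^3h^3-48\,\zeta h^5\ .\]
The classes $\zeta^3h^3$ and $\zeta^4h^2+\zeta^2h^4$ are pulled back from $A^6(F)=0$. Hence $\zeta^2h^4=2\zeta h^5\equiv0$.

Next let $y\in A_2(Y)$, and take $\xi=\zeta^mq^\ast y$. Using the cases $k\le1$, we find $C\sigma_2\,T(y)\equiv C\,T(y)$. Since $\sigma_2>1$, this gives $T(y)\equiv0$.

\medskip
\noindent{\em Step 2: $H\cdot A_1(F)\equiv0$ and $c_2\cdot A_2(F)\equiv0$.}

By Step 1, the right-hand side of Proposition \ref{rel2} always lies in $\QQ\, o$. Thus $b_2\cdot\xi\equiv0$ for all $\xi\in A_2(P)$. By \eqref{push} and Lemma \ref{num},
\[ p_\ast(b_2)=-\sigma_1H\ ,\ \ \ \ p_\ast(h\,b_2)\ \in\ -b_2(-1,1)\,c_2+\QQ\, H^2\ ,\]
with $\sigma_1\ne0$ and $b_2(-1,1)\ne0$. Take first $\xi=p^\ast\gamma$ with $\gamma\in A_1(F)$, and then $\xi=h\cdot p^\ast\gamma$ with $\gamma\in A_2(F)$. This proves both assertions. In particular, $H^n$ is a non-zero multiple of $o$.

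\medskip
\noindent{\em Step 3: reduction to cycles coming from $Y$.}

For $y\in A^k(Y)$, let $y^\circ$ be the unique cycle of degree $0$ in $y+\QQ\, h^k$. Define
\[ \Pi\colon\ A^j(F)\to A^j(F)\ ,\ \ \ \ \Pi(\beta):=-C^{-1}\,I\bigl(J(\beta)^\circ\bigr)\ .\]
For $y$ of degree $0$, Proposition \ref{cyl} and the projection formula give $JI(y)=-\lambda\delta\, y=-C\,y$. So $\Pi$ is a projector.

Let $\alpha\in A^j(F)$ and $\beta\in A^{n-j}(F)$, with $0<j<n$. The classes $I(h^{j+1})$ and $I(h^{n-j+1})$ are polynomials of positive degree in $H$ and $c_2$. By Step 2, Proposition \ref{rel3} therefore becomes
\[ 2\,\alpha\cdot\beta\equiv\alpha\cdot\Pi\beta+\Pi\alpha\cdot\beta\ .\]
Applying this to $(\alpha,\Pi\beta)$ gives $\alpha\cdot\Pi\beta\equiv\Pi\alpha\cdot\Pi\beta$. Likewise $\Pi\alpha\cdot\beta\equiv\Pi\alpha\cdot\Pi\beta$. Hence
\[ \alpha\cdot\beta\equiv\Pi\alpha\cdot\Pi\beta=I(y)\cdot I(y')\ ,\]
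where $y$ and $y'$ have degree $0$ and their dimensions add up to $2\dim Y-2-n=r$.

In view of Proposition \ref{quad}, the theorem now follows from the next statement.

\begin{proposition}\label{heart} Put
\[ C_1:=\prod_i(d_i!)^{d_i+1}\ ,\ \ \ C_2:=\prod_i\prod_{j=1}^{d_i}\frac{(2j)!}{2^j}\ ,\ \ \ z:=\sum_i\sum_{j=1}^{d_i-1}\frac{2j(d_i-j)}{2j+1}\ .\]
Then $\mu=C_1-C^2-C_2\,z$. This number is positive when $r\ge3$.
\end{proposition}

To prove the formula, we first integrate \eqref{mu} along the fibers of $\Theta\to\Gr(2,N-2)$. After choosing a complement of $U_0$ in $V$, all bundles involved are associated with $U'$. The fiber integral is therefore a symmetric form $\Xi(t_1,t_2)$ of degree $2N-8$ in the Chern roots of $U'^\vee$. It can be computed on $\PP^6\times\PP^1\times\PP^1$, with $t_1,t_2$ as equivariant parameters.

The map \eqref{ev} is surjective on the common zero locus of the two equations of classes $\eta+\tau_a$, and the $\tau_a$ are invertible over $\QQ(t_1,t_2)$. So the integrand equals
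\[ \frac{(\eta+\tau_1)(\eta+\tau_2)}{\tau_1\tau_2}\;\ct(\EE')\ .\]
The integral of $(\eta+\tau_a)/\tau_a$ over $\PP^1$ is $-\eta/(t_1t_2)$.

Set $(t_1,t_2)=(1,t)$ and $s:=-\eta$. The Chern roots of $\mathcal Q$ are $1,1,t,t,2,2t,1+t$. The $i$-th summand of $\EE'$ is the bundle of forms of degree $d_i$ on $W$ vanishing on $\ell$, modulo $\OO(-\eta)\otimes\Sym^{d_i-2}W^\vee$. Hence $\ct(\EE')$ equals
\[ R(s):=\prod_i\frac{\prod_{1\le a+b\le d_i}(a+bt)^{d_i+1-a-b}}{\prod_{a+b\le d_i-2}(a+bt+s)^{d_i-1-a-b}}\ \ \ \ (a,b\ge0)\ ,\]
and
\[ \Xi(1,t)=\frac1{t^2}\sum_{s_0\in\{1,\,t,\,2,\,2t,\,1+t\}}\Res_{s=s_0}\frac{s^2R(s)\,ds}{(s-1)^2(s-t)^2(s-2)(s-2t)(s-1-t)}\ .\]
The integration formula on $\Gr(2,N-2)$ gives
\[ \mu=\Res_{t=0}\omega\ ,\ \ \ \ \omega:=-\tfrac12(1-t)^2\,t^{2-N}\,\Xi(1,t)\,dt\ .\]

Write $\omega=\omega_0+\omega_1+\omega_2$, where $\omega_0$ comes from $s_0=1+t$, $\omega_1$ from $s_0\in\{1,2\}$, and $\omega_2$ from $s_0\in\{t,2t\}$. By symmetry and homogeneity, $t\mapsto1/t$ transforms $\omega_1$ into $-\omega_2$. The residue theorem then gives
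\begin{equation}\label{sum} \mu=\Res_0\omega_0+\Res_0\omega_1+\sum_{t_0\in\C}\Res_{t_0}\omega_1\ .\end{equation}

Let $\Lambda$ be the set of triples $(i,a,b)$ with $a\ge1$, $b\ge0$ and $a+b\le d_i$. Put
\[ R_1(t):=\prod_\Lambda(a+bt)\ ,\ \ \ R_2(t):=\prod_i\prod_{j=0}^{d_i-1}(1+jt)^{d_i-j}\ ,\ \ \ S(t):=\sum_\Lambda\frac{d_i-a-b}{a+bt}\ .\]
Cancelling factors in $R(s)$, we find
\[ R(1+t)=C^2t^N\ ,\ \ \ R(1)=C\,t^NR_1\ ,\ \ \ R(2)=C\,t^NR_2\ ,\ \ \ (\partial_s\log R)(1)=-S\ .\]
It follows that $\omega_0=\frac12C^2(1+t)^2t^{-2}dt$, which has residue $C^2$ at $0$, and that
\[ \omega_1=-\frac{C\,R_2(t)}{(t-2)^2}\,dt-\frac{C\,R_1(t)}{2t(1-2t)}\Bigl(3-S(t)+\frac1t-\frac2{1-t}-\frac1{1-2t}\Bigr)dt\ .\]
Since $R_1S$ is a polynomial, the finite poles of $\omega_1$ are $0$, $1$, $2$ and $\frac12$. We will use the values
\[ R_1(0)=C\ ,\ \ \ C\,R_1(1)=C_1\ ,\ \ \ C\,R_1(\tfrac12)=C\,R_2(2)=C_2\ .\]

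\begin{itemize}
\item At $t=0$, the residue is $-\frac12C^2\bigl(2+(R_1'/R_1)(0)-S(0)\bigr)$. The involution $b\mapsto d_i-a-b$ of $\Lambda$ shows that $(R_1'/R_1)(0)=S(0)$. So the residue is $-C^2$.
\item At $t=1$, the residue is $C\,R_1(1)=C_1$.
\item At $t=2$, the residue is $-C\,R_2'(2)=-\frac12C_2\,z$.
\item At $t=\frac12$, the residue is
\[ \frac{C_2}2\Bigl(\frac{R_1'}{2R_1}-S\Bigr)\bigl(\tfrac12\bigr)=\frac{C_2}2\sum_\Lambda\frac{b-2(d_i-a-b)}{2a+b}\ .\]
\end{itemize}
To evaluate the last sum, fix $d=d_i$ and group the terms according to $k=a+b$. We have
\[ \sum_{l=k+1}^{2k}\frac1l=\sum_{j=0}^{k-1}\frac1{(2j+1)(2j+2)}\ \ \ \hbox{and}\ \ \ \sum_{k=j+1}^d(2k-d)=(j+1)(d-j)\ .\]
So the contribution of $d$ is
\[ \sum_{k=1}^d\Bigl(2(2k-d)\sum_{l=k+1}^{2k}\frac1l\ -k\Bigr)=\sum_{j=0}^{d-1}(d-j)\Bigl(\frac1{2j+1}-1\Bigr)\ ,\]
and the residue at $\frac12$ is also $-\frac12C_2\,z$. Substituting in \eqref{sum} yields $\mu=C_1-C^2-C_2\,z$.

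It remains to prove positivity. For any multidegree, put $u:=C_1/C_2$, $w:=C^2/C_2$ and $\epsilon:=u-w-z$, so that $\mu=C_2\,\epsilon$. For a single degree $d$, the first values are:
\[ \begin{array}{c|ccc} d&u_d&w_d&z_d\\ \hline 2&4/3&2/3&2/3\\ 3&12/5&4/15&32/15\\ 4&1024/175&32/525&156/35\end{array}\]
Thus $\epsilon_2=\epsilon_3=0$ and $\epsilon_4>0$. In general,
\[ w_d=\prod_{j=1}^d2^j\binom{2j}j^{-1}<1\ ,\ \ \ z_d<\binom d2\ ,\ \ \ \frac{u_d}{u_{d-1}}=\prod_{l=1}^d\frac{2d}{d+l}\ .\]
The last ratio exceeds $2$ for $d\ge4$. By induction $u_d>\binom d2+1$ for $d\ge5$, and so $\epsilon_d>0$ for all $d\ge4$.

When two multidegrees are concatenated, the numbers $u$ and $w$ multiply and the numbers $z$ add. The value of $\epsilon$ for the concatenation is therefore
\[ \epsilon+\epsilon'+(u-1)(u'-1)-(1-w)(1-w')\ .\]
Now $u-1\ge1-w>0$ for every multidegree, with equality only for $(2)$. This is checked directly for $(2)$ and $(2,2)$, and in all other cases $u>2$. By induction on $c$, we conclude that $\epsilon\ge0$, with equality only for $(2)$, $(3)$ and $(2,2)$. This proves Proposition \ref{heart}, and with it the theorem.
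\end{proof}

\begin{corollary} Let $F$ be as in Theorem \ref{main}, and let $o:=H^n/\deg(H^n)$. Then $c_n(T_F)=\chi_{\rm top}(F)\,o$, and every point lying on a rational curve in $F$ has class $o$.
\end{corollary}

\begin{proof} The class $c_n(T_F)$ is a polynomial in $H$ and $c_2$. A point on a rational curve $R$ is proportional to $H\cdot R$. Both classes are thus decomposable.
\end{proof}

\begin{remark} The number $\mu$ has a meaning in mirror symmetry, which the proof does not use. Let $\varphi(x)=1+Cx+C_2x^2+\cdots$ be the hypergeometric series with coefficients $\prod_{i}\prod_{j=1}^{d_i}(jk)!/(k!)^N$. Let $I_0(x)$ be the leading term of the $I$-function of $F$, as given by the formula of Bertram, Ciocan-Fontanine and Kim \cite{BCK}. Then $I_0-\varphi^2=\mu\,x^2+O(x^3)$. The vanishing of the linear term matches the fact that Proposition \ref{rel3} says nothing about $I(y)\cdot I(y')$.
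\end{remark}

\begin{remark} Conjecture \ref{conj} remains open in general. In particular, this paper does not treat Calabi--Yau varieties of linear spaces of dimension at least $2$. For those, the cycles coming from linear spaces of each smaller dimension would have to be handled as well.
\end{remark}

\end{document}
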